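\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\fP{\mathfrak P}
\def\e{{\mathbf{e}}}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\fl#1{\left\lfloor#1\right\rfloor}

\title[Denominators of Bernoulli polynomials]{Large prime factors of the denominators of Bernoulli polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fP_n$ be the product of the primes $p$ for which the base $p$ digits of $n$ add up to at least $p$. Bordell\`es, Luca, Moree and Shparlinski showed that the largest prime factor of $\fP_n$ is $\gg n^{20/37}$. We replace $20/37$ by any exponent below $31/57$. Between $\sqrt n$ and this limit, every dyadic interval contains a positive proportion of the expected number of prime factors. We also extend their asymptotic formulas from the prime factors above $\sqrt n$ to all prime factors. In particular, $\log \fP_n=(-\zeta(1/2)+o(1))\sqrt n$.
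\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Write $s_p(n)$ for the digit sum of $n$ in base $p$, and put
$$
\fP_n=\prod_{p:\ s_p(n)\ge p}p,
$$
with $p$ prime. By work of Kellner and Sondow~\cite{Kel,KeSo}, this is the denominator of the $n$th Bernoulli polynomial with its constant term removed.

Let $\fP_n^+$ be the part of $\fP_n$ made up of primes above $\sqrt n$. Kellner~\cite{Kel} conjectured that $\fP_n^+>1$ for $n>192$, and that the number of its prime factors is asymptotic to a constant times $\sqrt n/\log n$. Bordell\`es, Luca, Moree and Shparlinski~\cite{BLMS} confirmed both predictions for large $n$. They proved that the largest prime factor satisfies
\begin{equation}\label{eq:old}
P(\fP_n)\gg n^{20/37},
\end{equation}
and that, for $\kappa\in\{0,1\}$ and some $c>0$,
\begin{equation}\label{eq:plus}
\sum_{p\mid \fP_n^+}(\log p)^\kappa=\int_{\sqrt n}^\infty \frac n{t^2}(\log t)^{\kappa-1}\,dt+O\left(\sqrt n\,\delta_c(n)\right),
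\end{equation}
where $\delta_c(n)=\exp(-c(\log n)^{3/5}(\log\log n)^{-1/5})$.

The exponent in~\eqref{eq:old} goes back to a 1996 result of Baker and Harman~\cite{BaHa} on the fractional parts $\{x/p\}$. We know of no improvement in the literature. Later work on the closely related primes of the form $\fl{x/m}$ gives asymptotic formulas, but for smaller primes: up to $x^{10/19}$ in Liu, Wu and Yang~\cite{LWY}, and up to $x^{488/923}$ in Li~\cite{Li}.

Here we improve~\eqref{eq:old}, and we remove the restriction $p>\sqrt n$ from~\eqref{eq:plus}.

\subsection{Notation}
The letter $p$ is reserved for primes. We write $P(m)$ for the largest prime factor of $m$ and $\omega(m)$ for the number of its distinct prime factors. We put $\e(t)=\exp(2\pi it)$ and $\psi(t)=\{t\}-1/2$, and $m\sim M$ means $M<m\le 2M$.

The integer $n$ is large, and all other parameters are bounded by fixed powers of $n$. We write $U\lesssim V$ if $U\ll n^\varepsilon V$ for every $\varepsilon>0$. Implied constants may depend on $\varepsilon$ and on anything described as fixed.

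\subsection{Results}
\begin{theorem}\label{thm:1}
Fix $\theta$ with $1/2<\theta<31/57$. If $n$ is sufficiently large and $\sqrt n\le X\le n^\theta$, then
$$
\#\{p\sim X:\ p\mid\fP_n\}\ge \frac{n}{100X\log X}.
$$
In particular, $P(\fP_n)>n^\theta$.
\end{theorem}

The expected count is $n/(2X\log X)$. Numerically,
$$
20/37=0.5405\ldots,\qquad 31/57=0.5438\ldots.
$$
At the top of the range we detect primes in a set of density $X^{-5/31+\varepsilon}$, where $5/31=0.1612\ldots$. The corresponding exponent is $3/20$ in~\eqref{eq:old}, and $38/243=0.1563\ldots$ in the theorem of Rivat and Wu~\cite{RiWu} on Piatetski-Shapiro primes.

One expects $P(\fP_n)>n^{1-\varepsilon}$ for all large $n$, and we fall well short of this. It would imply that $(n,n+2n^\varepsilon]$ always contains an integer with a prime factor above $n^{1-\varepsilon}$. Our bilinear estimates give nothing once $X\ge n^{6/11}$.

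Our second result determines the size of the whole denominator.

\begin{theorem}\label{thm:2}
There is an absolute constant $c>0$ such that, for $\kappa\in\{0,1\}$,
$$
\sum_{p\mid\fP_n}(\log p)^\kappa=\int_2^\infty\left\{\frac n{t^2}\right\}(\log t)^{\kappa-1}\,dt+O\left(\sqrt n\,\delta_c(n)\right).
$$
Consequently, with $-\zeta(1/2)=1.4603\ldots$,
\begin{align*}
\log\fP_n&=-\zeta(1/2)\sqrt n+O\left(\sqrt n\,\delta_c(n)\right),\\
\omega(\fP_n)&=(-2\zeta(1/2)+o(1))\frac{\sqrt n}{\log n}.
\end{align*}
\end{theorem}

\subsection{Underlying techniques}
Theorem~\ref{thm:1} depends on bounds for trilinear sums with phase $nh/(ab)$. Like Heath-Brown~\cite{HB}, we apply Cauchy's inequality and then Poisson summation. We then estimate the dual sum through its fourth moment. Because the phase is a reciprocal, $h$ and the dual variable $j$ enter only through the product $hj$, so this moment is controlled by a theorem of Robert and Sargos~\cite{RoSa}.

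We also need a sharp bound in a spacing problem of Fouvry and Iwaniec~\cite{FoIw}, which was studied further by Sargos and Wu~\cite{SaWu} and by Cao and Zhai~\cite{CaZh}. We obtain it by running the induction of~\cite{RoSa} while keeping track of the length of the shift.

The resulting Type~II information has gaps, which we handle by Harman's sieve~\cite{Har}. In the spirit of Ford and Maynard~\cite{FoMa}, we list the factorisation patterns that escape the Type~II ranges and choose a minorant suited to them.

Theorem~\ref{thm:2} is much simpler. It combines~\eqref{eq:plus} with the estimate of Granville and Ramar\'e~\cite{GrRa} that was already used in~\cite{BLMS}.

\section{Exponential sums with reciprocals}

\subsection{Tools}
The first two lemmas are standard.

\begin{lemma}\label{lem:mean}
Given real numbers $\lambda_1,\dots,\lambda_K$, let $\cN(\Delta)$ be the number of pairs $(i,j)$ with $|\lambda_i-\lambda_j|\le\Delta$. Let $Y>0$.
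\begin{itemize}
\item[(i)] For $t\ge1$ we have $\cN(t\Delta)\ll t\,\cN(\Delta)$.
\item[(ii)] If all $c_i\ge0$, then
$$
\sum_{|\lambda_i-\lambda_j|\le 1/(2Y)}c_ic_j\ll\frac1Y\int_0^Y\Bigl|\sum_ic_i\e(y\lambda_i)\Bigr|^2dy.
$$
\item[(iii)] If the functions $c_i(y)$ and their first two derivatives are $O(1)$ on a fixed neighbourhood of a fixed compact interval $\cJ$, then
$$
\int_{\cJ}\Bigl|\sum_ic_i(y)\e(Yy\lambda_i)\Bigr|^2dy\ll\cN(1/Y).
$$
\end{itemize}
\end{lemma}

\begin{proof}
For (i), cut the line into intervals of length $\Delta$ and use Cauchy's inequality. For (ii), integrate against $1-|y|/Y$ over $[-Y,Y]$. For (iii), insert a smooth majorant of $\cJ$, expand the square and integrate by parts twice. This gives $\sum_{i,j}(1+Y|\lambda_i-\lambda_j|)^{-2}$, which is $O(\cN(1/Y))$ by~(i).
\end{proof}

For $\alpha\in\{-1,1/2\}$ put $\alpha^*=\alpha/(\alpha-1)$, so that $*$ interchanges the two values. Put $c_\alpha=(1-\alpha)|\alpha|^{-\alpha^*}$. In dimension $d=1$ let $\phi_\alpha(\mathbf x)=x_1^\alpha$, and in dimension $d=2$ let $\phi_\alpha(\mathbf x)=x_1^\alpha-x_2^\alpha$.

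\begin{lemma}\label{lem:B}
Let $W$ be smooth and supported in a fixed compact subset of $(0,\infty)^d$, with derivatives of order $l$ that are $O_l(Z^l)$, where $Z\ge1$. Suppose that $M\gg1$ and $F\gg Z^2n^\delta$ for a fixed $\delta>0$. Then, up to an error smaller than any prescribed negative power of $n$,
$$
\sum_{\mathbf m\in\mathbb Z^d}W\Bigl(\frac{\mathbf m}M\Bigr)\e\Bigl(F\phi_\alpha\Bigl(\frac{\mathbf m}M\Bigr)\Bigr)
=\frac{M^d}{F^{d/2}}\sum_{\mathbf j\in\mathbb N^d}W_F(\mathbf x_{\mathbf j})\,\e\Bigl(c_\alpha F\phi_{\alpha^*}\Bigl(\frac{M\mathbf j}F\Bigr)\Bigr).
$$
Here $\mathbf x_{\mathbf j}$ has coordinates $(j_iM/(|\alpha|F))^{1/(\alpha-1)}$, and $W_F=\sum_{l\le l_0}F^{-l}\cL_lW$ with $l_0=O(1)$. Each $\cL_l$ is a differential operator of order at most $2l$, whose coefficients are smooth and depend only on $\alpha$ and $d$.
\end{lemma}

\begin{proof}
Apply Poisson summation. When the stationary point $\mathbf x_{\mathbf j}$ lies in a fixed compact neighbourhood of the support, use the stationary phase expansion~\cite[Theorem~7.7.5]{Hor}. Its remainder after $l$ terms is $O((Z^2/F)^l)$. The other integrals are negligible by repeated integration by parts.
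\end{proof}

For $H,A,B\ge1/2$ and complex coefficients of modulus at most $1$, put
$$
S=\sum_{h\sim H}\sum_{a\sim A}\sum_{b\sim B}c_h\alpha_a\beta_b\,\e\Bigl(\frac{nh}{ab}\Bigr),\qquad
S^*=\sum_{h\sim H}\sum_{a\sim A}\max_{\cI}\Bigl|\sum_{b\in\cI}\e\Bigl(\frac{nh}{ab}\Bigr)\Bigr|,
$$
where $\cI$ runs over subintervals of $(B,2B]$. The following bounds are special cases of~\cite[Theorems~1 and~3]{RoSa}.

\begin{lemma}\label{lem:RS}
If $F=nH/(AB)>1$, then
\begin{align}
\Bigl(\frac{|S|}{AB}\Bigr)^4&\lesssim\frac{H^3F}{AB^2}+\frac{H^3}{A}+\frac{H^4}{B^2}+\frac{H^4}{F^2},\label{eq:RS1}\\
\Bigl(\frac{S^*}{AB}\Bigr)^4&\lesssim\frac{H^3F}{AB^2}+\frac{H^4}{B^2}+\frac{H^4}{F^4}.\label{eq:RS3}
\end{align}
\end{lemma}

\subsection{A spacing problem}
\begin{lemma}\label{lem:space}
Fix $C\ge2$ and $\alpha\in\{-1,1/2\}$, and let $0<R\le M$. Let $N_\alpha(M,R)$ count the integers $m,m'\in[M/C,CM]$ and $r,r'\in[R/C,CR]$ with
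$$
\bigl|(m+r)^\alpha-m^\alpha-(m'+r')^\alpha+m'^{\,\alpha}\bigr|\le M^{\alpha-2}.
$$
Then $N_\alpha(M,R)\lesssim MR$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. We prove by induction on $s\ge1$ that, for both values of $\alpha$ and every fixed $C$,
\begin{equation}\label{eq:ind}
N_\alpha(M,R)\ll n^\delta MR\qquad\text{whenever }R\le n^{s\delta}.
\end{equation}
A bounded number of steps covers every $R$.

Let $R\le n^\delta$. We may assume that $R\ge1/C$. As a function of $m'$, the quantity $(m'+r')^\alpha-m'^{\,\alpha}$ has derivative of size $\asymp RM^{\alpha-2}$. Hence $m,r,r'$ leave $O(1)$ choices for $m'$, and $N_\alpha(M,R)\ll MR^2$. This settles $s=1$.

Now assume~\eqref{eq:ind} for $s$, and let $n^\delta<R\le n^{(s+1)\delta}$. Choose a smooth $w\ge0$, compactly supported in $(0,\infty)$, with $w\ge1$ on $[1/C,C]$. Put
$$
Z=M/R,\qquad W(\mathbf x)=w(x_1)\,w(Z(x_2-x_1)),\qquad Y=M^2n^{-\delta},
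$$
and let $G(F)$ be the sum on the left in Lemma~\ref{lem:B}, with $d=2$. By Lemma~\ref{lem:mean}(ii),
\begin{equation}\label{eq:NG}
N_\alpha(M,R)\ll\frac1Y\int_0^Y|G(F)|^2\,dF.
\end{equation}

Suppose first that $F\le c_0M^2/R$, with $c_0>0$ small. For fixed $m_2-m_1$, the phase has a monotonic derivative in $m_1$ of size $\asymp FR/M^2$. The Kusmin--Landau inequality~\cite[Theorem~2.1]{GrKo} and partial summation give $G(F)\ll\min\{MR,M^2/F\}$. So this range contributes $O(M^3R/Y)=O(n^\delta MR)$ to~\eqref{eq:NG}.

Next let $F\sim F_0$, where $c_0M^2/R\le F_0\le Y$. Then $F\gg Z^2n^\delta$, and Lemma~\ref{lem:B} applies. Put
$$
M^*=F_0/M,\qquad R^*=RF_0/M^2.
$$
Since $W_F$ is supported in the support of $W$, the dual sum runs over $j_2\asymp M^*$ and $j_1-j_2\asymp R^*$. In terms of $y=(F/F_0)^{1-\alpha^*}$, its phase is
$$
c_\alpha F_0\,y\,(j_1^{\alpha^*}-j_2^{\alpha^*})/(M^*)^{\alpha^*}.
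$$

Changing $F$ dilates $\mathbf x_{\mathbf j}$. The generator $x_1\partial_1+x_2\partial_2$ of dilations sends a function $v(Z(x_2-x_1))$ to the value of $tv'(t)$ at $t=Z(x_2-x_1)$, so it introduces no new factor $Z$. As $F^{-l}Z^{2l}\ll1$, the weights $W_F(\mathbf x_{\mathbf j})$ have bounded derivatives in $y$.

We have $F_0=MM^*\ge (M^*)^2$, $R^*\le M^*$ and $R^*\le Rn^{-\delta}\le n^{s\delta}$. Lemma~\ref{lem:mean}(i),(iii) and the induction hypothesis, with a larger $C$, therefore give
$$
\int_{F_0}^{2F_0}|G(F)|^2\,dF\ll F_0\,\frac{M^4}{F_0^2}\,n^\delta M^*R^*=F_0\,n^\delta MR.
$$
Summing over dyadic $F_0\le Y$ in~\eqref{eq:NG} completes the induction.
\end{proof}

Take $\alpha=1/2$, sum over dyadic $R$, add the diagonal solutions and apply Lemma~\ref{lem:mean}(i). This recovers the following case of~\cite[Theorem~2]{RoSa}.

\begin{cor}\label{cor:RS}
The number of integers $l_1,\dots,l_4\asymp L$ with
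$$
\bigl|\sqrt{l_1}+\sqrt{l_2}-\sqrt{l_3}-\sqrt{l_4}\bigr|\le\sqrt L/F
$$
is $\lesssim L^2+L^4/F$.
\end{cor}

\subsection{A fourth moment}
Let $w$ be a fixed smooth function with compact support in $(0,\infty)$. For $c_h\ll1$ put
$$
T(\xi)=\sum_{h\sim H}c_h\sum_bw(b/B)\,\e(h\xi/b).
$$

\begin{lemma}\label{lem:four}
Suppose that $\Phi=H\Xi/B\gg n^{1/10}$. Divide $[\Xi,2\Xi]$ into intervals $\cI$ of length $\asymp B/H$, which we call cells. Then
$$
\sum_{\cI}\max_{\xi\in\cI}|T(\xi)|^4\lesssim \Phi H^2B^2+\Phi^2H^4.
$$
\end{lemma}

\begin{proof}
The function $T_1=(B/H)T'$ is a sum of the same form as $T$, and
$$
\max_{\cI}|T|^4\ll\frac HB\int_{\cI}\left(|T|^4+|T_1|^4\right)d\xi.
$$
It is thus enough to show that
\begin{equation}\label{eq:four}
\frac1\Xi\int_\Xi^{2\Xi}|T(\xi)|^4\,d\xi\lesssim H^2B^2+\Phi H^4.
\end{equation}
Put $\xi=y^2\Xi$. Apart from a negligible error, Lemma~\ref{lem:B} with $d=1$ and $\alpha=-1$ gives
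$$
T(\xi)=\frac B{\sqrt\Phi}\sum_{h\sim H}\ \sum_{j\asymp\Phi/B}c_{h,j}(y)\,\e\bigl(2y\sqrt{hj\,\Xi}\bigr),
$$
where the $c_{h,j}$ and their derivatives are bounded. The products $l=hj$ have size $L=H\Phi/B$, each has $\lesssim1$ representations, and $\Xi^{-1/2}=\sqrt L/\Phi$. Apply Lemma~\ref{lem:mean}(iii) to $T^2$, and then Corollary~\ref{cor:RS}. The left side of~\eqref{eq:four} is
$$
\lesssim B^4\Phi^{-2}\left(L^2+L^4/\Phi\right)=H^2B^2+\Phi H^4,
$$
as required.
\end{proof}

\subsection{Trilinear sums}
\begin{lemma}\label{lem:tri}
Let $F=nH/(AB)$, and suppose that $A^2B\le n^{9/10}$. For every integer $R$ with $1\le R\le A$,
\begin{equation}\label{eq:new1}
\Bigl(\frac{|S|}{AB}\Bigr)^8\lesssim\frac{H^8}{R^4}+(F+A^2)\Bigl(\frac{H^6}{A^2B^2}+\frac{H^8FR}{A^3B^4}\Bigr).
\end{equation}
If $H\le A$ and $F\le B^2$, then
\begin{equation}\label{eq:new2}
\Bigl(\frac{|S|}{AB}\Bigr)^8\lesssim\frac{H^4}{A^4}+\frac{H^6(F+HA^3)}{A^2B^2}.
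\end{equation}
\end{lemma}

\begin{proof}
Choose $w\ge0$ with $w\ge1$ on $[1,2]$. The bound on $A^2B$ ensures that $\Phi\gg n^{1/10}$ in each use of Lemma~\ref{lem:four} below.

For~\eqref{eq:new1}, apply Cauchy's inequality in $(h,b)$, insert the weight $w(b/B)$, and use the Weyl--van der Corput inequality in $a$. This gives
\begin{equation}\label{eq:Weyl}
|S|^2\ll\frac{(HAB)^2}R+\frac{HAB}R\sum_{1\le r<R}\ \sum_{a\sim A}\Bigl|T\Bigl(\frac na-\frac n{a+r}\Bigr)\Bigr|,
\end{equation}
where $T$ is formed with all $c_h=1$.

For $r\sim Q$, the arguments of $T$ lie in $O(1)$ dyadic intervals with $\Phi\asymp FQ/A$. Let $\nu_{\cI}$ be the number of pairs $(a,r)$ whose argument lies in the cell $\cI$. Two values of $1/a-1/(a+r)$ from the same cell differ by $O(A^{-3}\cdot A^2/F)$. Hence Lemmas~\ref{lem:space} and~\ref{lem:mean}(i) give
$$
\sum_{\cI}\nu_{\cI}\ll AQ,\qquad \sum_{\cI}\nu_{\cI}^2\lesssim AQ\,(1+A^2/F).
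$$
By H\"older's inequality and Lemma~\ref{lem:four},
\begin{align*}
\Bigl(\sum_{r\sim Q}\sum_{a\sim A}|T|\Bigr)^4&\le\Bigl(\sum_{\cI}\nu_{\cI}\Bigr)^2\Bigl(\sum_{\cI}\nu_{\cI}^2\Bigr)\sum_{\cI}\max_{\cI}|T|^4\\
&\lesssim(AQ)^3\Bigl(1+\frac{A^2}F\Bigr)\Bigl(\frac{FQH^2B^2}A+\frac{F^2Q^2H^4}{A^2}\Bigr).
\end{align*}
The last expression increases with $Q$. Taking $Q=R$ and substituting in~\eqref{eq:Weyl}, we obtain~\eqref{eq:new1}.

For~\eqref{eq:new2}, apply Cauchy's inequality in $b$ alone. Let $\nu(\xi)$ be the number of representations $\xi=h_1/a_1-h_2/a_2$ with $h_i\sim H$ and $a_i\sim A$. Put $T_0(t)=\sum_bw(b/B)\e(t/b)$. Since $\nu(0)\lesssim HA$,
\begin{equation}\label{eq:Cauchy}
|S|^2\lesssim HAB^2+B\sum_{\xi\ne0}\nu(\xi)\,|T_0(n\xi)|.
\end{equation}

We claim that
\begin{equation}\label{eq:nu}
\sum_{\xi\ne0}\nu(\xi)^{4/3}\lesssim (HA)^2.
\end{equation}
Let $\xi$ have denominator $v$. In any representation of $\xi$, the least common multiple $l=[a_1,a_2]$ is a multiple of $v$ and is at most $4A^2$. Each $l$ arises from $\lesssim1$ pairs $(a_1,a_2)$. Given such a pair, $h_1$ is determined modulo $a_1/(a_1,a_2)$, so there are $O(1+HA/l)=O(A^2/l)$ choices for $(h_1,h_2)$. Summing over $l$ gives $\nu(\xi)\lesssim A^2/v$.

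On the other hand, every representation of $\xi$ satisfies
$$
\frac{A^2}v\le\frac{a_1a_2}v=(h_1a_2-h_2a_1,\,a_1a_2)\le(a_1,a_2)^2(h_1,a_1)(h_2,a_2).
$$
So the sum in~\eqref{eq:nu} is
$$
\lesssim\sum_{a_1,a_2\sim A}(a_1,a_2)^{2/3}\sum_{h_1,h_2\sim H}(h_1,a_1)(h_2,a_2)\lesssim(HA)^2,
$$
which proves the claim.

Distinct values of $\xi$ differ by at least $1/(16A^4)$. A cell of length $\asymp B$ therefore contains $O(1+HA^3/F)$ of the points $n\xi$. Use Lemma~\ref{lem:four}, with the single value $h=1$, on each dyadic range of $n|\xi|$. Here $\Phi\ll F\le B^2$, so
$$
\sum_{\xi:\ \xi\ne0,\ \nu(\xi)>0}|T_0(n\xi)|^4\lesssim(F+HA^3)B^2.
$$
Now~\eqref{eq:new2} follows from~\eqref{eq:Cauchy}, \eqref{eq:nu} and H\"older's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

\subsection{Preliminary comments}
For $k\sim X$ put
$$
f(k)=\fl{\frac{n-1}{k-1}}-\fl{\frac nk},\qquad g(k)=\frac{n-1}{k-1}-\frac nk,\qquad \cR(k)=f(k)-g(k).
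$$
Since $k>\sqrt n$, we have $0<g(k)<1$ and $f(k)\in\{0,1\}$. Also $g(k)=(1+o(1))n/k^2$. For $p\sim X$ we have $s_p(n)=n-(p-1)\fl{n/p}$, so, as observed in~\cite{Kel,BLMS},
$$
p\mid\fP_n\iff f(p)=1.
$$

Set
$$
z=X^{1/31},\qquad \eta=\frac1{10}\Bigl(\frac1\theta-\frac{57}{31}\Bigr),\qquad H_1=\frac{X^{2+\eta}}n,\qquad E=\frac n{X^{1+\eta}}.
$$
Then $0<\eta<1/62$ and $n\ge z^{57}X^{10\eta}$. It follows that
\begin{equation}\label{eq:par}
1\le H_1\le z^5X^{-9\eta},\qquad E=X/H_1\ge z^{26}.
\end{equation}

We shall need to remove conditions $u\le v$ between positive integers $u,v\le n^C$. By Perron's formula, with $c=1/\log n$ and $T=n^{C+3}$, the indicator of such a condition is
$$
\frac1{2\pi i}\int_{c-iT}^{c+iT}\Bigl(\frac{(1+n^{-C}/2)\,v}{u}\Bigr)^s\frac{ds}s+O(n^{-3}).
$$
Suppose that $u/v$ is a function of one group of variables times a function of another. Then the integrand has the same product form, and the condition is removed at the cost of a factor $O(\log n)$. We call this \emph{separation}; compare~\cite[Section~3.2]{Har}.

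\subsection{Type I and Type II sums}
\begin{lemma}\label{lem:types}
Let $\alpha_a,\beta_b\lesssim1$. Then
\begin{equation}\label{eq:I}
\sum_{a\le\sqrt X}\alpha_a\sum_{b:\ ab\sim X}\cR(ab)\lesssim E.
\end{equation}
If $z^5\ll A\ll z^9$, or $z^{10}\ll A\ll z^{12}$, or $z^{15}\ll A\ll z^{16}$, then
\begin{equation}\label{eq:II}
\sum_{a\sim A}\ \sum_{b:\ ab\sim X}\alpha_a\beta_b\,\cR(ab)\lesssim E.
\end{equation}
\end{lemma}

\begin{proof}
Both sums have the form $\sum_{k\sim X}\gamma_k\cR(k)$ with $\gamma_k\lesssim1$, and
$$
\cR(k)=\psi(n/k)-\psi(n/k+g(k)).
$$
Vaaler's theorem~\cite{Vaal} provides coefficients $v_h\ll1/|h|$ and $v_h'\ll1/H_1$ with
$$
\Bigl|\psi(t)-\sum_{1\le|h|\le H_1}v_h\e(ht)\Bigr|\le\sum_{|h|\le H_1}v_h'\e(ht).
$$
For $1\le h\le H_1$ we have $z^{26}\le hn/X\le X^{1+\eta}$. By the second derivative test~\cite[Theorem~2.2]{GrKo}, the right side, summed over $k\sim X$ with $t=n/k$ or $t=(n-1)/(k-1)$, is
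$$
\ll X/H_1+X^{(1+\eta)/2}+Xz^{-13}\ll E.
$$
The function $v_h(1-\e(hg(k)))$ is $O(n/X^2)$, and its derivative in $k$ is $O(n/X^3)$. Partial summation now gives
$$
\sum_{k\sim X}\gamma_k\cR(k)\lesssim E+\frac n{X^2}\max_{Y\le2X}\sum_{1\le|h|\le H_1}\Bigl|\sum_{X<k\le Y}\gamma_k\,\e(hn/k)\Bigr|.
$$

Negative $h$ are handled by conjugation. Split the variables into dyadic ranges and, in the case of~\eqref{eq:II}, separate the condition $X<ab\le Y$. It remains to show that $S^*$, respectively $S$, is $\lesssim X^{1-\eta}$ when
$$
AB\asymp X,\qquad H\le z^5X^{-9\eta},\qquad z^{26}\ll F\ll X^{1+\eta}.
$$

For~\eqref{eq:I} we have $B\gg z^{15}$. Then $H^3F/(AB^2)\ll H^3X^\eta/B\ll X^{-26\eta}$, and the other terms in~\eqref{eq:RS3} are $O(z^{-10})$. This suffices.

If $z^{15}\ll A\ll z^{16}$, then again $B\gg z^{15}$. The additional term $H^3/A$ in~\eqref{eq:RS1} is $O(X^{-27\eta})$.

In the two remaining ranges $A^2\ll X$ and $A^2B\ll z^{43}$, so Lemma~\ref{lem:tri} applies. If $z^{10}\ll A\ll z^{12}$, take $R=\lceil z^{10}X^{-\eta}\rceil$ in~\eqref{eq:new1}. Then
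$$
\Bigl(\frac{|S|}X\Bigr)^8\lesssim\frac{H^8}{R^4}+\frac{H^6X^\eta}X+\frac{H^8RA\,X^{2\eta}}{X^2}\ll X^{-8\eta},
$$
because $H^8RA\ll z^{62}X^{-72\eta}$. If $z^5\ll A\ll z^9$, then $H\le A$ and $F\le B^2$, and~\eqref{eq:new2} gives
$$
\Bigl(\frac{|S|}X\Bigr)^8\lesssim\frac{H^4}{A^4}+\frac{H^6X^\eta}X+\frac{H^7A^3}{X^2}\ll X^{-8\eta},
$$
because $H^7A^3\ll z^{62}X^{-63\eta}$.
\end{proof}

\subsection{A minorant}
Call an integer \emph{rough} if it has no prime factor below $2z$. For $k\sim X$ and $\ell\mid k$, the \emph{size} of $\ell$ is $31\log\ell/\log k$. Every prime factor of a rough $k$ has size greater than $1$, and these sizes, counted with multiplicity, add up to $31$.

A rough $k\sim X$ is \emph{hidden} if the size of each of its divisors lies in
\begin{equation}\label{eq:allowed}
[0,5)\cup(9,10)\cup(12,15)\cup(16,19)\cup(21,22)\cup(26,31].
\end{equation}
This set is symmetric about $31/2$. So a rough $k$ which is not hidden has a divisor in one of the three ranges of~\eqref{eq:II}. Let $\cH$ be the set of squarefree hidden integers.

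Let $\cD$ be the set of $d\le2z^5$ which are products of three distinct primes, each at least $2z$. Define
$$
\rho_0(k)=\sum_{\substack{\ell\mid k\\ \ell\le\sqrt X}}\mu(\ell),\qquad
\rho_1(k)=\sum_{d\in\cD}\ \sum_{\substack{\ell:\ d\ell\mid k\\ d\ell\le z^7}}\mu(\ell),\qquad \rho=\rho_0-4\rho_1.
$$
Every prime $p\sim X$ lies in $\cH$ and has $\rho(p)=1$.

We call a prime factor of $k$ \emph{small}, \emph{medium} or \emph{large} if its size lies in $(1,5)$, $(9,10)$ or $(12,15)$, respectively.

\begin{lemma}\label{lem:minor}
Let $k\in\cH$ be composite. Then $\rho(k)=0$, except possibly in the following cases.
\begin{itemize}
\item[(A)] $k$ is a product of one small and two large primes.
\item[(B)] $k$ is a product of two medium primes and one large prime.
\item[(C)] $k$ is a product of one large prime and four primes with sizes in $(4,5)$.
\item[(D)] $k=dk'$, where $d$ is a product of three small primes of total size less than $5$, and $k'$ is either a prime or a product of two primes of size greater than $12$.
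\end{itemize}
In cases {\rm(A)--(C)} we have $\rho(k)=-2$. In case {\rm(D)} we have $\rho(k)=-4$ if $k'$ is prime, and $-6\le\rho(k)\le0$ otherwise.
\end{lemma}

\begin{proof}
Let $t$ be the total size of the small prime factors.

Suppose that $t\ge5$, and take a minimal set of small factors with total size at least $5$. This total exceeds $9$ by~\eqref{eq:allowed}, so by minimality each member has size above $4$. Pairing one member with any other small factor and using~\eqref{eq:allowed} again, we find that all small factors have size above $4$. Any two of them then have total size above $9$. There cannot be five, since their total would lie in $(22.5,25)$. We conclude that
\begin{equation}\label{eq:small}
\begin{gathered}
\text{either $t<5$, or there are $s\in\{2,3,4\}$ small factors,}\\
\text{all of size above $4$, and $9s/2<t<5s$.}
\end{gathered}
\end{equation}
Note also that a medium factor cannot occur together with a factor of size below $2$, since their product would have size in $(10,12)$.

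We first evaluate $\rho_1(k)$. If some $d\in\cD$ divides $k$, then $d$ has size below $5$, and~\eqref{eq:small} forces $t<5$. The divisors of $k$ up to $z^7$ are then exactly the divisors of the product of its small factors. So the inner sum in $\rho_1(k)$ is $1$ if $d$ equals this product, and $0$ otherwise. Thus $\rho_1(k)=1$ if $k$ has exactly three small factors and $t<5$, and $\rho_1(k)=0$ otherwise. In the former case one small factor has size below $2$, so there is no medium factor. Hence $\rho_1(k)=1$ exactly in case~(D).

Next, $\rho_0(k)$ is the sum of $\mu(\ell)$ over the divisors of size below $15$. If $\omega(k)$ is even, the involution $\ell\mapsto k/\ell$ shows that $2\rho_0(k)=\sum_{\ell\mid k}\mu(\ell)=0$. If $k$ has a prime factor $p$ of size above $16$, then $\rho_0(k)=\sum_{\ell\mid k/p}\mu(\ell)=0$. So we may assume that $\omega(k)$ is odd and that every prime factor is small, medium or large. We argue according to the number of large factors, using~\eqref{eq:small} throughout.

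\emph{Two large factors.} The rest has size below $7$. So there is no medium factor, $t<5$, and there are one or three small factors. This is case (A) or~(D).

\emph{One large factor.} The rest has size in $(16,19)$. Two medium factors leave $t<1$, which is case~(B). One medium factor gives $6<t<10$, hence two small factors, and $\omega(k)$ is even. With no medium factor there are four small ones, which is case~(C).

\emph{No large factor.} Three medium factors give $1<t<4$. Parity then requires two small factors, one of size below $2$, which is impossible. Two medium factors give $11<t<13$, and fewer give $t>21$. Both contradict~\eqref{eq:small}.

In cases (A) and (B) we have $\rho_0(k)=1-3=-2$, and in case (C) we have $\rho_0(k)=1-5+6-4=-2$.

Finally, consider case (D) with two large factors. The divisors of $d$ contribute $0$ to $\rho_0(k)$. Each large prime $p$ contributes $-\sum\mu(\ell)$, summed over those $\ell\mid d$ for which $p\ell$ has size below $15$. This set of $\ell$ is closed under taking divisors, and $\omega(d)=3$, so $-2\le\sum\mu(\ell)\le1$. Therefore $-2\le\rho_0(k)\le4$. In the other instances of (D) we have seen that $\rho_0(k)=0$.
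\end{proof}

\subsection{Averaging the minorant}
\begin{lemma}\label{lem:avg}
We have
$$
\sum_{k\in\cH}\rho(k)\cR(k)=o\Bigl(\frac n{X\log X}\Bigr).
$$
\end{lemma}

\begin{proof}
We first sum over all rough $k\sim X$, following the fundamental theorem of Harman's sieve~\cite[Theorem~3.1]{Har}. For such $k$ we have $\rho(k)=\sum_{\ell\mid k}\lambda_\ell$, where $\lambda_\ell$ is bounded and supported on rough $\ell\le\sqrt X$. The terms with $\ell>z^{15}$ are covered by~\eqref{eq:II}.

For $\ell\le z^{15}$, detect the roughness of $k/\ell$ by summing $\mu(q)$ over those $q\mid k/\ell$ which are composed of primes below $2z$. The terms with $\ell q\le z^{15}$ are covered by~\eqref{eq:I}. In the other terms, list the prime factors of $q$ as $p_1>p_2>\cdots$, and stop at the first index $i$ with
$$
a=\ell p_1\cdots p_i>z^{15}.
$$
Then $a\le2z^{16}$, and $a$ determines $\ell,p_1,\dots,p_i$. Summing over the remaining prime factors of $q$ leaves the condition that the least prime factor of $b=k/a$ is at least that of $a$. After separation, \eqref{eq:II} applies. Hence
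\begin{equation}\label{eq:rough}
\sum_{\substack{k\sim X\\ k\text{ rough}}}\rho(k)\cR(k)\lesssim E.
\end{equation}

We next remove the rough $k$ which are not hidden. Write $k=p_1\cdots p_j$ with $2z\le p_1\le\dots\le p_j$ and $j\le30$. The value of $\rho(k)$, and whether $k$ is hidden, are decided by $O(1)$ inequalities between monomials in the $p_i$ and numbers independent of the $p_i$. Fix $j$ and the truth value of each inequality. In each resulting class of integers which are not hidden, $\rho$ is a bounded constant, and there is a fixed set of indices $I$ such that $a=\prod_{i\in I}p_i$ lies in a range of~\eqref{eq:II}. Separating all the inequalities, including those that order the $p_i$, we see that the class contributes $\lesssim E$.

Finally we remove the hidden $k$ which are not squarefree. Here $\rho(k)\ll1$ and $|\cR(k)|\le f(k)+g(k)$. By~\eqref{eq:I}, the multiples of $p^2$ with $2z\le p\le X^{1/4}$ contribute $\lesssim n/(Xz)+E$. Only $O(X^{3/4})$ integers $k\sim X$ are divisible by the square of a larger prime, and $X^{3/4}\le E$ by~\eqref{eq:par}. Together with~\eqref{eq:rough}, this proves the lemma.
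\end{proof}

\subsection{Concluding the proof}
By Lemma~\ref{lem:minor}, $\rho(k)\le0$ for composite $k\in\cH$. Since $f\ge0$, Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:lower}
\sum_{p\sim X}f(p)\ge\sum_{k\in\cH}\rho(k)f(k)=\sum_{k\in\cH}\rho(k)g(k)+o\Bigl(\frac n{X\log X}\Bigr).
\end{equation}

Consider the $k\sim X$ with $j$ prime factors whose sizes $u_1<\dots<u_j$ lie in a given polytope on which $u_1\ge1$. By the prime number theorem, the sum of $g(k)$ over these $k$ is
$$
\Bigl(31\int\frac{du_1\cdots du_{j-1}}{u_1\cdots u_j}+o(1)\Bigr)\frac n{2X\log X},
$$
where the integral is over the polytope and $u_1+\dots+u_j=31$. In units of $n/(2X\log X)$, the primes contribute $1+o(1)$ to the right side of~\eqref{eq:lower}. We now bound the losses $L_A,\dots,L_D$ from the four cases of Lemma~\ref{lem:minor}. In (A) and (B), the factor $2$ is absorbed by leaving the two sizes $v_1,v_2$ unordered.

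In case (A), let $v_1,v_2\in(12,15)$ be the large sizes and let $t=31-v_1-v_2$. For $1<t<4$, the variable $v_1$ ranges over an interval of length $t-1$, and $v_1v_2\ge180$. For $4<t<5$, the length is $7-t$, and $v_1v_2\ge168$. Thus
\begin{align*}
L_A&\le\frac{31}{180}\int_1^4\frac{t-1}t\,dt+\frac{31}{168}\int_4^5\frac{7-t}t\,dt\\
&=\frac{31}{180}(3-\log4)+\frac{31}{168}\Bigl(7\log\frac54-1\Bigr)<0.382.
\end{align*}

In case (B), the medium sizes satisfy $v_1,v_2>9$ and $v_1+v_2<19$, a region of area $1/2$. In case (C), the ordered small sizes lie in a region of volume $1/24$. Hence
$$
L_B\le\frac{31}{2\cdot9^2\cdot12}<0.016,\qquad L_C\le\frac{2\cdot31}{24\cdot4^4\cdot12}<0.001.
$$

In case (D), let $u_1<u_2<u_3$ be the small sizes and let $t\in(3,5)$ be their sum. The two possibilities for $k'$ together carry weight at most
\begin{align*}
\frac{4\cdot31}{31-t}+6\cdot31\int_{12}^{(31-t)/2}\frac{dv}{v(31-t-v)}
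&=\frac{31}{31-t}\Bigl(4+6\log\frac{19-t}{12}\Bigr)\\
&\le\frac{31}{26}\cdot\frac{15-t}2.
\end{align*}
The ordered triples with sum in $[t,t+dt]$ have measure $(t-3)^2\,dt/12$, and $u_1u_2u_3\ge t-2$. Therefore
$$
L_D\le\frac{31}{624}\int_3^5\frac{(t-3)^2(15-t)}{t-2}\,dt=\frac{31}{624}\Bigl(13\log3-\frac83\Bigr)<0.578.
$$

The total loss is less than $0.977$. So~\eqref{eq:lower} yields
$$
\#\{p\sim X:\ p\mid\fP_n\}\ge(0.023+o(1))\frac n{2X\log X},
$$
and Theorem~\ref{thm:1} follows.

\section{Proof of Theorem~\ref{thm:2}}

\subsection{Tools}
We use the following case of~\cite[Theorem~9]{GrRa}. If $M\le x^{3/5}/5$ and $M<N\le2M$, then
$$
\sum_{M<m\le N}\Lambda(m)\e(x/m)\ll(x^2M^{19})^{1/24}(\log 16M)^{11/4}.
$$
Let $J=n^{o(1)}$ be a positive integer and let $\cI\subseteq(\sqrt n/J,\sqrt n]$ be an interval. Apply this bound with $x=hn$ for $h\le J$, and use partial summation and the Erd\H os--Tur\'an inequality. Uniformly for $0\le\gamma\le1$, we get
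\begin{equation}\label{eq:equi}
\sum_{\substack{p\in\cI\\ \{n/p\}\ge1-\gamma}}(\log p)^\kappa=\Bigl(\gamma+O\Bigl(\frac1J\Bigr)\Bigr)\sum_{p\in\cI}(\log p)^\kappa+O(n^{0.49}).
\end{equation}
The prime number theorem with the Korobov--Vinogradov error term gives an absolute $c_1>0$ such that
\begin{equation}\label{eq:PNT}
\sum_{p\in\cI}(\log p)^\kappa=\int_{\cI}(\log t)^{\kappa-1}\,dt+O\left(\sqrt n\,\delta_{c_1}(n)\right).
\end{equation}

\subsection{Concluding the proof}
For $t>\sqrt n$ we have $\{n/t^2\}=n/t^2$, so~\eqref{eq:plus} accounts for this range. Take $J=\fl{\delta_{c_1}(n)^{-1/4}}$. The range up to $\sqrt n/J$ contributes $O(\sqrt n/J)$ both to the sum and to the integral.

Divide $(\sqrt n/J,\sqrt n]$ into the intervals
$$
\cI_i=\{t>0:\ i/J\le n/t^2<(i+1)/J\},\qquad J\le i<J^3.
$$
On $\cI_i$ we have $\{n/t^2\}=\{i/J\}+O(1/J)$. For $p\in\cI_i$, the base $p$ expansion is $n=a_2p^2+a_1p+a_0$, where
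$$
a_2\le J^2,\qquad a_1/p=\{n/p^2\}+O(1/p),\qquad a_0/p=\{n/p\}.
$$
Hence
$$
s_p(n)/p=\{n/p\}+\{i/J\}+O(1/J).
$$
The condition $p\mid\fP_n$ therefore lies between two conditions of the form $\{n/p\}\ge1-\gamma$ with $\gamma=\{i/J\}+O(1/J)$. By~\eqref{eq:equi} and~\eqref{eq:PNT},
$$
\sum_{\substack{p\in\cI_i\\ p\mid\fP_n}}(\log p)^\kappa=\int_{\cI_i}\Bigl(\Bigl\{\frac n{t^2}\Bigr\}+O\Bigl(\frac1J\Bigr)\Bigr)(\log t)^{\kappa-1}\,dt+O\left(\sqrt n\,\delta_{c_1}(n)\right).
$$
Summing over $i$ gives a total error $O(\sqrt n/J+J^3\sqrt n\,\delta_{c_1}(n))=O(\sqrt n/J)$. This proves the first assertion.

Finally, $\zeta(s)=-s\int_0^\infty\{u\}u^{-s-1}\,du$ for $0<s<1$, so
$$
\int_0^\infty\Bigl\{\frac n{t^2}\Bigr\}\,dt=\frac{\sqrt n}2\int_0^\infty\{u\}\,u^{-3/2}\,du=-\zeta(1/2)\sqrt n.
$$
This gives the formula for $\log\fP_n$. When $\kappa=0$, the values of $t$ outside $[\sqrt n/(\log n)^2,\sqrt n(\log n)^2]$ contribute $O(\sqrt n/(\log n)^2)$ to the integral. Inside this interval $\log t=(1/2+o(1))\log n$, and the formula for $\omega(\fP_n)$ follows.

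\end{document}
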